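\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cok}{cok}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
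\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\up}{{}^{\Pi}}
\newcommand{\dn}{{}_{\Pi}}

\begin{document}

\title{Weil-Stark elements over arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Macias Castillo and Seo proved that Weil-Stark elements over a locally-Gorenstein order are integral, compute Fitting invariants of Selmer groups and, up to an error term, annihilate class groups. We extend their theorem to every order, by specifying the functionals on which the elements are to be evaluated, and we remove the error term. Over commutative orders we prove integrality and annihilation for all functionals. We also show that each of the three claims, in its original form, is false without the Gorenstein hypothesis.
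\end{abstract}

\thanks{MSC: 11R27, 11R29 (primary), 11R33, 16H10 (secondary).}

\maketitle

\section{Introduction}

This article concerns the `Weil-Stark elements' that Burns, Macias Castillo and Seo attach in \cite{bms} to a Galois extension of global fields of group $G$, an order $\A$ and a bimodule $\Pi$. These elements generalise cyclotomic elements and underlie the refinements of Stark's conjectures studied in \cite{bms2}.

The main result about them, \cite[Th. 5.2]{bms}, makes three claims. Weil-Stark elements belong to a reduced Rubin lattice. Their values on functionals give a Fitting invariant of a Selmer group, and there is an associated perfect pairing. Finally, after multiplication by the annihilator of a certain $\Tor$ group, these values give annihilators of class groups. All three claims assume that $\A$ is locally-Gorenstein, and the pairing assumes the same of the Whitehead order $\xi(\A)$. This excludes many of the orders $\ZZ[G]e$ cut out by central idempotents $e$ of $\QQ[G]$, and the interest of the excluded case is pointed out in \cite[Rem. 5.5]{bms}.

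We shall determine what happens when these hypotheses are dropped. First, we define a canonical module of functionals, which comprises all functionals if $\A$ is Gorenstein, and prove that all three claims hold relative to this module for \emph{every} order. No condition on $\xi(\A)$ and no anti-involution is needed, and the $\Tor$ factor disappears, so that the result is stronger than \cite[Th. 5.2]{bms} even when $\A$ is Gorenstein (see Theorem \ref{main1}).

Second, we consider arbitrary functionals. We prove that the values of Weil-Stark elements always lie in the maximal order of the centre. For every commutative order we prove the original claims of integrality and annihilation, and we show that the values compute the Fitting ideal up to reflexive hull. The same holds for $\ZZ[G]e$ at each prime that does not divide the order of the commutator subgroup of $G$ (see Theorem \ref{main2}).

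Third, we show that the hypotheses cannot simply be deleted from \cite[Th. 5.2]{bms}, since each of its claims then fails (see Theorem \ref{counter}). For instance, there is a Galois extension of $\QQ$ of degree $216$ with a Weil-Stark element over an order $\ZZ[G]e$ that does not lie in the reduced Rubin lattice.

The article is arranged as follows. In \S\ref{nca} we fix notation and prove a form of Cramer's rule. In \S\ref{oab} we study the extension of functionals over general orders. In \S\ref{wse} we recall the description of Weil-Stark elements by matrices. The positive results are stated and proved in \S\ref{arb}, and the counterexamples are constructed in \S\ref{cex}.

\section{Non-commutative algebra}\label{nca}

Let $\Lambda$ be a Dedekind domain whose field of fractions $\cF\neq\Lambda$ is a number field, and let $\A$ be a $\Lambda$-order in a semisimple $\cF$-algebra $A$. The centre of a ring $R$ is denoted by $\zeta(R)$. Modules are left modules unless we say otherwise. The letter $\p$ denotes a maximal ideal of $\Lambda$, and a subscript $\p$ denotes \emph{completion}. Everything in this section and in \S\ref{ext} applies equally to the $\Lambda_\p$-order $\A_\p$.

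\subsection{}\label{xidelta}
We write $\Nrd$ for the reduced norm of square matrices over $A$. The Whitehead order $\xi(\A)$ is the $\Lambda$-order in $\zeta(A)$ whose completion at each $\p$ is the $\Lambda_\p$-span of the reduced norms of all square matrices over $\A_\p$ (see \cite[Lem. 3.2]{bs}).

For $H\in\Mat_n(A)$ let $H^*\in\Mat_n(A)$ be the generalised adjoint of \cite{jn}. Over a splitting field it is the classical adjugate in each simple component, so that $HH^*=H^*H=\Nrd(H)I_n$. The ideal of denominators is
\[ \delta(\A):=\{a\in\zeta(A): aH^*\in\Mat_n(\A)\text{ for all $n$ and all }H\in\Mat_n(\A)\}.\]
It is an ideal of $\zeta(\A)$ with $\delta(\A)\xi(\A)\subseteq\zeta(\A)$, and by continuity its formation commutes with completion. By the Cayley-Hamilton theorem, it contains $1$ if $\A$ is maximal or is a product of matrix rings over commutative orders.

\begin{remark}
In \cite[Def. 3.6]{bs} the components of $H^*$ at which $H$ is singular are replaced by zero. As non-singular matrices are dense, this can only make the ideal smaller. With the convention used here one has $\delta(\A)=\A$ for commutative $\A$, as in \cite[\S2.1]{bms}.
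\end{remark}

\subsection{}\label{matrices}
Fix integers $d>r\geq0$ and a matrix $D\in\Mat_{d,d-r}(\A)$. We write $\ker(D)$ and $\cok(D)$ for the kernel and cokernel of the map $\A^d\to\A^{d-r}$, $u\mapsto uD$, on rows. A column in $\Mat_{d,1}(A)$ restricts to give an element of $\Hom_\A(\ker(D),A)$, and every element arises in this way.

If two matrices $B,B'\in\Mat_{d,r}(A)$ agree on $\ker(D)$, then $B-B'=DC$ for some matrix $C$ over $A$. Hence the reduced norm of the square matrix $(B\,|\,D)$ depends only on the restriction of $B$ to $\ker(D)$.

\begin{definition}\label{FI}
A matrix $B$ over $A$ with $d$ rows is `admissible' for $D$ if $uB$ has entries in $\A$ for every $u\in\ker(D)$. We define $\xi(\A)$-submodules of $\zeta(A)$ by
\begin{align*}
F_\A(D)&:=\xi(\A)\cdot\{\Nrd(B\,|\,D): B\in\Mat_{d,r}(\A)\},\\
I_\A(D)&:=\xi(\A)\cdot\{\Nrd(B\,|\,D): B\in\Mat_{d,r}(A)\text{ admissible}\}.
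\end{align*}
\end{definition}

One has $F_\A(D)\subseteq I_\A(D)$. Neither module changes if $D$ is replaced by an equivalent matrix, that is, by $CDC'$ with $C$ and $C'$ invertible over $\A$.

Let $e_D$ be the sum of the primitive central idempotents of $A$ that annihilate $\cF\otimes_\Lambda\cok(D)$. These correspond to the simple components in which, after splitting, the columns of $D$ are linearly independent. In particular $F_\A(D)$ is a full lattice in $\zeta(A)e_D$.

The use of adjoints to produce annihilators is due to Nickel \cite{nickel}. We need the following variant of his argument.

\begin{lemma}\label{cramer}
Suppose that $v\in\Mat_{d,1}(\A)$ and $e_Dv\in D\cdot\Mat_{d-r,1}(A)$. Then $xv\in D\cdot\Mat_{d-r,1}(\A)$ for every $x\in\delta(\A)F_\A(D)$.
\end{lemma}

\begin{proof}
We may take $x=a\Nrd(H)$ with $a\in\delta(\A)$ and $H=(B\,|\,D)\in\Mat_d(\A)$. Let $H_1$ consist of the first $r$ rows of $H^*$, and $H_2$ of the other rows. Since $H^*H$ is scalar, one has $H_1D=0$ and hence $H_1e_Dv=0$. After splitting, each entry of $H_1$ is, up to sign, a minor of $H$ that involves every column of $D$. Thus $(1-e_D)H_1=0$, and so $H_1v=0$. It follows that $xv=aHH^*v=D(aH_2)v$, and $aH_2$ has entries in $\A$.
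\end{proof}

\section{Orders and bimodules}\label{oab}

For an $\A$-module $N$ we set $N^*:=\Hom_\A(N,\A)$. This is a right $\A$-submodule of the right $A$-module $\Hom_\A(N,A)$.

\subsection{Extension of functionals}\label{ext}

Let ${\rm tr}:A\to\cF$ be the reduced trace and set
\[ \omega:=\{w\in A:{\rm tr}(\A w)\subseteq\Lambda\}.\]
This is a two-sided $\A$-lattice isomorphic to $\Hom_\Lambda(\A,\Lambda)$. We use two classical facts: one has $\{a\in A:a\omega\subseteq\omega\}=\A$, and composition with ${\rm tr}$ identifies $\Hom_\A(N,\omega)$ with $\Hom_\Lambda(N,\Lambda)$.

\begin{definition}
We say that $\A$ is `Gorenstein' if $\omega$ is a projective right $\A$-module. We say that $\A$ is `of matrix type' if it is a finite product of matrix rings over commutative orders.
\end{definition}

\begin{example}\label{types}
(i) An order that is locally-Gorenstein in the sense of \cite[Def. 3.1]{bms} is Gorenstein, since $\omega$ is then locally-free.

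(ii) Let $G$ be a finite group and $p$ a prime that does not divide the order of its commutator subgroup $G'$. Then $\ZZ_p[G]$ is of matrix type by \cite[p. 390, Cor.]{dj}. Hence so is $\ZZ_p[G]e$, for every central idempotent $e$ of $\QQ[G]$.
\end{example}

Fix a maximal order $\cM_0\supseteq\A$ and set
\[ \cM:=\{a\in A: a\,\omega\cM_0\subseteq\omega\cM_0\}.\]
This order contains $\A$. It is maximal, being the left order of a full lattice whose right order is maximal (see \cite[\S21]{reiner}), and its formation commutes with completion.

\begin{lemma}\label{omega}
Let $N$ be a submodule of a finitely generated free $\A$-module $P$ such that $P/N$ is torsion-free, and let $\cH$ be the image of $P^*\to N^*$.
\begin{itemize}
\item[(i)] $N^*\omega=\cH\omega$.
\item[(ii)] $N^*\subseteq\cH\cM$.
\item[(iii)] If $\A$ is Gorenstein, then $N^*=\cH$.
\end{itemize}
\end{lemma}

\begin{proof}
As $N$ is a direct summand of $P$ over $\Lambda$, the restriction map from $\Hom_\A(P,\omega)=P^*\omega$ to $\Hom_\A(N,\omega)$ is surjective. Therefore $N^*\omega\subseteq\Hom_\A(N,\omega)=\cH\omega$, which proves (i).

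Now let $\B_0\supseteq\A$ be an order for which $J:=\omega\B_0$ is a projective right $\B_0$-module. Let $\B$ be the left order of $J$ and set $J':=\{a\in A:aJ\subseteq\B_0\}$. Then $JJ'\subseteq\B$, and $1\in JJ'$ by the dual basis lemma. From (i) we obtain
\[ N^*\subseteq N^*JJ'=\cH JJ'\subseteq\cH\B.\]
Maximal orders are hereditary, so we can take $\B_0=\cM_0$, and this gives (ii). If $\A$ is Gorenstein we can take $\B_0=\A$. Then $\B=\A$, and this gives (iii).
\end{proof}

\begin{proposition}\label{compare}
Let $D$ be as in \S\ref{matrices}.
\begin{itemize}
\item[(i)] $I_\A(D)\subseteq F_\cM(D)$. In particular, all elements of $I_\A(D)$ are integral over $\Lambda$.
\item[(ii)] If $\A$ is Gorenstein, then $I_\A(D)=F_\A(D)$.
\item[(iii)] If $\A$ is of matrix type, and $c\in A$ satisfies $cF_\A(D)\subseteq\A$, then $cI_\A(D)\subseteq\A$.
\end{itemize}
\end{proposition}

\begin{proof}
We apply Lemma \ref{omega} to $N=\ker(D)\subseteq\A^d$. It shows that an admissible matrix agrees on $N$ with a matrix over $\cM$, and with a matrix over $\A$ if $\A$ is Gorenstein. This proves (i) and (ii).

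For (iii) we may assume that $\A=\Mat_n(R)$ with $R$ commutative, so that $\xi(\A)=R$. Regard $B$ and $D$ as matrices with $nd$ rows over $\cF R$. Then $\Nrd$ is the determinant, and admissibility over $\A$ is the same as admissibility over $R$. Treating each entry of $c$ separately, we may thus assume that $\A$ is commutative.

Let $b_1,\dots,b_r$ be admissible columns and let $w\in\omega$. By Lemma \ref{omega}(i), the column $b_iw$ agrees on $N$ with a finite sum $\sum_kb'_kw_k$ in which $b_k'\in\Mat_{d,1}(\A)$ and $w_k\in\omega$. Hence
\[ w\det(b_1,\dots,b_i,\dots,b_r\,|\,D)={\sum}_kw_k\det(b_1,\dots,b_k',\dots,b_r\,|\,D).\]
The coefficients on the right again lie in $\omega$. We can therefore make this replacement for $i=1,\dots,r$ in turn, and we find that $\omega I_\A(D)\subseteq\omega F_\A(D)$. If $cF_\A(D)\subseteq\A$, it follows that $cI_\A(D)\omega\subseteq\omega$, and so $cI_\A(D)\subseteq\A$.
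\end{proof}

\subsection{Bimodules and functionals}

Let $G$ be a finite group and $\Pi$ an $(\A,\Lambda[G])$-bimodule that is finitely generated and locally-free over $\A$. For a $G$-module $M$ we let $G$ act on $\Pi\otimes_\ZZ M$ by $g(y\otimes m)=yg^{-1}\otimes gm$ and, following \cite{bms}, we set
\[ \up M:=H^0(G,\Pi\otimes_\ZZ M),\qquad \dn M:=\Pi\otimes_{\ZZ[G]}M.\]
If $M$ is projective, then the action of $\sum_{g\in G}g$ identifies $\dn M$ with $\up M$.

\subsubsection{}
The following functionals are the ones that behave well over every order.

\begin{definition}\label{defH}
For a $G$-lattice $U$ we write $\cH(U)$ for the image of the restriction map $(\Pi\otimes_\ZZ U)^*\to(\up U)^*$.
\end{definition}

\begin{lemma}\label{Hlemma}
Suppose that $U$ is a submodule of a finitely generated projective $\ZZ[G]$-module $Q$ and that $Q/U$ is torsion-free. Then $\cH(U)$ is the image of the restriction map $(\up Q)^*\to(\up U)^*$.
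\end{lemma}

\begin{proof}
The $\A$-module $\Pi\otimes_\ZZ U$ is a direct summand of $\Pi\otimes_\ZZ Q$, because $U$ is a direct summand of $Q$ over $\ZZ$. The $\A$-module $\up Q$ is also a direct summand of $\Pi\otimes_\ZZ Q$. Indeed, it suffices to check this for $Q=\ZZ[G]$, when $\up Q=\{\sum_gyg^{-1}\otimes g:y\in\Pi\}$ and the coefficient of $1\in G$ gives a splitting. Both images are therefore equal to that of $(\Pi\otimes_\ZZ Q)^*$.
\end{proof}

\subsubsection{}
We regard $\Pi^*$ as a $(\ZZ[G],\A)$-bimodule, with $(g\lambda)(y)=\lambda(yg)$. For $\lambda\in\Pi^*$ and $y\in\Pi$ we set
\[ \pr_{\lambda,y}:={\sum}_{g\in G}\lambda(yg)\otimes g^{-1}\in\A\otimes_\ZZ\ZZ[G].\]
For a finite $G$-module $Z$ we regard $Z^\vee:=\Hom_\ZZ(Z,\QQ/\ZZ)$ as a right $G$-module in the natural way. It then has the same annihilator in $\ZZ[G]$ as $Z$.

\begin{lemma}\label{trace}
Let $Z^\vee\to E$ be an injective map of right $G$-modules. If $x\in\zeta(\A)$ annihilates the image of $Z^\vee\otimes_{\ZZ[G]}\Pi^*$ in $E\otimes_{\ZZ[G]}\Pi^*$, then $x\cdot\pr_{\lambda,y}\in\A\otimes_\ZZ\Ann_{\ZZ[G]}(Z)$ for all $\lambda$ and $y$.
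\end{lemma}

\begin{proof}
For fixed $y$ there is a well-defined map of right $\A$-modules
\[ E\otimes_{\ZZ[G]}\Pi^*\to E\otimes_\ZZ\A,\qquad m\otimes\lambda\mapsto{\sum}_{g\in G}mg^{-1}\otimes\lambda(yg).\]
For $m\in Z^\vee$ the element $\sum_gmg^{-1}\otimes x\lambda(yg)$ therefore vanishes in $E\otimes_\ZZ\A$. Since $\A$ is flat over $\ZZ$, it vanishes in $Z^\vee\otimes_\ZZ\A$. Thus $x\cdot\pr_{\lambda,y}$ lies in the kernel of the map obtained by tensoring
\[ \ZZ[G]\to{\bigoplus}_{m\in Z^\vee}Z^\vee,\qquad b\mapsto(mb)_m,\]
with $\A$. By flatness again, this kernel is $\A\otimes_\ZZ\Ann_{\ZZ[G]}(Z)$.
\end{proof}

\section{Weil-Stark elements}\label{wse}

\subsection{The data}\label{data}

Let $L/K$ be a finite Galois extension of global fields with group $G$. Let $S$ be a finite non-empty set of places of $K$ that contains the set $S_K^\infty$ of archimedean places and all ramified places. Let $T$ be a finite set of places, disjoint from $S$, such that no non-trivial root of unity in $L$ is congruent to $1$ at all places above $T$.

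For $\Sigma\subseteq S$ we write $Y_{L,\Sigma}$ for the free abelian group on the places of $L$ above $\Sigma$, and $X_{L,\Sigma}$ for its subgroup of elements with coefficient sum zero. Suppose $\Sigma$ is non-empty and contains $S_K^\infty$. We write $\co^\times_{L,\Sigma,T}$ for the group of $\Sigma$-units of $L$ that are congruent to $1$ at all places above $T$, and $\Cl^T_\Sigma(L)$ for the corresponding ray class group. Dirichlet's theorem gives an isomorphism $\QQ\otimes\co^\times_{L,\Sigma,T}\cong\QQ\otimes X_{L,\Sigma}$ of $\QQ[G]$-modules. The Selmer groups of \cite[\S2]{bks} lie in exact sequences
\begin{gather}
0\to\Cl^T_\Sigma(L)^\vee\to\cS_\Sigma^T(L)\to\Hom_\ZZ(\co^\times_{L,\Sigma,T},\ZZ)\to0,\label{sel1}\\
0\to\Cl^T_S(L)\to\cS_S^T(L)^{\rm tr}\to X_{L,S}\to0,\label{sel2}
\end{gather}
and $\cS_\Sigma^T(L)$ is a quotient of $\cS_S^T(L)$. We regard (\ref{sel1}) as a sequence of right $G$-modules. We set $U:=\co^\times_{L,S,T}$ and $\cH:=\cH(U)$.

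As in \cite[Th. 4.2]{bms}, we assume that $-\otimes_\A\Pi$ sends the simple right modules of $\mathbb{C}\otimes_\cF A$ to pairwise non-isomorphic simple right $\mathbb{C}[G]$-modules, for a fixed embedding $\cF\subset\mathbb{C}$. We also fix a surjection
\[ \pi:\dn X_{L,S}\to Y_\pi\]
onto a locally-free $\A$-module of rank $r$. We write $\pi_T$ for the induced surjection $\dn\cS_S^T(L)^{\rm tr}\to Y_\pi$, and $e_\pi$ for the sum of the primitive central idempotents of $A$ that annihilate $\cF\otimes_\Lambda\ker(\pi)$.

Let $V$ be the $r$-th reduced exterior power of the $A$-module $\cF\otimes_\Lambda\up U$, in the sense of \cite{bs}. Each tuple $\varphi_1,\dots,\varphi_r$ in $\Hom_\A(\up U,A)$ defines a $\zeta(A)$-linear map $\wedge_i\varphi_i:V\to\zeta(A)$. The reduced Rubin lattice is
\[ {\bigcap}^r_\A\up U:=\{v\in V:(\wedge_i\varphi_i)(v)\in\xi(\A)\text{ for all }\varphi_1,\dots,\varphi_r\in(\up U)^*\}.\]
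The $\zeta(A)e_\pi$-module $e_\pi V$ is free of rank one, and the Weil-Stark elements of \cite[Th. 4.2]{bms} form a full $\xi(\A)$-lattice in it. We write $\W_T$ for the $T$-modified version of this lattice that occurs in \cite[Th. 5.2]{bms}.

\subsection{A description by matrices}

The next result contains everything that we use about $\W_T$. It is due to Burns, Macias Castillo and Seo and holds for every order.

\begin{proposition}\label{input}
There is an exact sequence
\[ 0\to U\to Q^0\xrightarrow{\phi}Q^1\to\cS_S^T(L)^{\rm tr}\to0,\]
with $Q^0$ and $Q^1$ locally-free $\ZZ[G]$-modules of the same finite rank, that has the following properties.
\begin{itemize}
\item[(i)] The cokernel of $\Hom_\ZZ(\phi,\ZZ)$ is $\cS_S^T(L)$.
\item[(ii)] The map $\dn\phi$ has kernel $\up U$ and defines a locally-quadratic presentation $h$ of $\dn\cS_S^T(L)^{\rm tr}$, of rank $d>r$.
\item[(iii)] For each $\p$ there are bases of the localisations of $\dn Q^0$ and $\dn Q^1$ at $\p$ in which $\dn\phi$ has matrix $(0\,|\,D_\p)$, where $D_\p$ has $d-r$ columns. Over $\A_\p$ one has $\cok(D_\p)\cong\ker(\pi_T)_\p$, and so $e_{D_\p}=e_\pi$.
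\item[(iv)] The $\xi(\A)_\p$-module $\W_{T,\p}$ has a generator $\varepsilon_\p\in V$ such that
\[ (\wedge_i\varphi_i)(\varepsilon_\p)=\Nrd(B\,|\,D_\p)\]
whenever the columns of $B\in\Mat_{d,r}(A)$ restrict to $\varphi_1,\dots,\varphi_r$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), (ii) and (iii) see \cite[Prop. 5.6(i)--(iii)]{bms}, its proof, and \cite[Prop. 2.4(iii)]{bks}. The element $\varepsilon_\p$ is defined in \cite[Prop. 5.6(iv)]{bms}. By \cite[Rem. 5.7]{bms} it is a generator for every order, and the displayed formula holds after multiplying $B$ by a suitable non-zero integer $n$. This multiplies both sides by the unit $\Nrd(n)^r$ of $\zeta(A)$, so the formula holds as stated.
\end{proof}

For a submodule $\cL$ of $(\up U)^*$ we write $\langle\cL,\W_T\rangle$ for the $\xi(\A)$-module generated by the values $(\wedge_i\varphi_i)(\varepsilon)$ with $\varphi_1,\dots,\varphi_r\in\cL$ and $\varepsilon\in\W_T$. We set
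\[ \cI:=\langle(\up U)^*,\W_T\rangle.\]

\begin{lemma}\label{local}
The modules $\langle\cH,\W_T\rangle$ and $\cI$ are finitely generated. Their completions at $\p$ are $F_{\A_\p}(D_\p)$ and $I_{\A_\p}(D_\p)$ respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{Hlemma}, $\cH_\p$ comprises the restrictions to $\ker(D_\p)=(\up U)_\p$ of the columns over $\A_\p$. By definition, $(\up U)^*_\p$ comprises the restrictions of the admissible columns. Proposition \ref{input}(iv) thus shows that the two modules lie in $F_{\A_\p}(D_\p)$ and $I_{\A_\p}(D_\p)$ respectively. By Proposition \ref{compare}(i) they therefore lie in the maximal order of $\zeta(A)$, and so are finitely generated.

Their completions are then closed in $\zeta(A)_\p$. The reverse inclusions follow because $\Nrd(B\,|\,D_\p)$ is a continuous function of the restriction of $B$, and each lattice is dense in its completion.
\end{proof}

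\section{Weil-Stark elements over arbitrary orders}\label{arb}

\subsection{Statement of the main results}

We keep the data of \S\ref{data} and impose no condition on $\A$. We fix a non-empty set $S'$ with $S_K^\infty\subseteq S'\subseteq S$ for which the composite map $\dn X_{L,S'}\to\dn X_{L,S}\to Y_\pi$ has finite cokernel, and we set
\[ \mathfrak{a}:=\Ann_{\ZZ[G]}(\Cl_{S'}^T(L)).\]
We write $\Fit^r_\A(h)$ for the $r$-th Fitting invariant of $h$ (see \cite[\S2.2]{bms}), and set $\xi(\A)^{e_\pi}:=\xi(\A)\cap\zeta(A)e_\pi$. Finally, we let $\fd$ be the dual of $\xi(\A)$ under the trace form of $\zeta(A)/\cF$, and set
\[ \cR:=\{v\in e_\pi V:(\wedge_i\varphi_i)(v)\in\fd\text{ for all }\varphi_1,\dots,\varphi_r\in\cH\}.\]

\begin{theorem}\label{main1}
The following claims hold for every order $\A$.
\begin{itemize}
\item[(i)] One has $\langle\cH,\W_T\rangle=\Fit^r_\A(h)\subseteq\xi(\A)$. If $\A$ is Gorenstein, then $\cH=(\up U)^*$.
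\item[(ii)] There is a perfect bilinear pairing of finite $\xi(\A)$-modules
\[ \bigl(\cR/\fd\W_T\bigr)\times\bigl(\xi(\A)^{e_\pi}/\Fit^r_\A(h)\bigr)\to\zeta(A)/\fd.\]
\item[(iii)] For all $\lambda\in\Pi^*$ and $y\in\Pi$ one has
\[ \delta(\A)\cdot\langle\cH,\W_T\rangle\cdot\pr_{\lambda,y}\subseteq\A\otimes_\ZZ\mathfrak{a}.\]
\end{itemize}
\end{theorem}

The second result concerns all functionals. For $J\subseteq\zeta(A)_\p$ we set $J^{-1}:=\{c\in\zeta(A)_\p:cJ\subseteq\xi(\A)_\p\}$.

\begin{theorem}\label{main2}
Let $\lambda\in\Pi^*$ and $y\in\Pi$.
\begin{itemize}
\item[(i)] For every order $\A$, the module $\cI$ lies in the maximal order of $\zeta(A)$, and $\cI\cdot\pr_{\lambda,y}\subseteq\cM\otimes_\ZZ\mathfrak{a}$, with $\cM$ the maximal order of \S\ref{ext}.
\item[(ii)] Suppose that $\A_\p$ is either Gorenstein or of matrix type. Then
\[ \W_{T,\p}\subseteq\bigl({\bigcap}^r_\A\up U\bigr)_\p,\qquad \cI_\p^{-1}=\Fit^r_\A(h)_\p^{-1},\]
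and $\delta(\A)\cdot\cI\cdot\pr_{\lambda,y}\subseteq\A_\p\otimes_\ZZ\mathfrak{a}$.
\end{itemize}
\end{theorem}

In view of Example \ref{types}(ii), this has the following immediate consequence.

\begin{corollary}\label{comm}
For every commutative order $\A$ one has
\[ \W_T\subseteq{\bigcap}^r_\A\up U\qquad\text{and}\qquad\cI\cdot\pr_{\lambda,y}\subseteq\A\otimes_\ZZ\mathfrak{a}.\]
If $\A=\ZZ[G]e$ for any central idempotent $e$ of $\QQ[G]$, then the same inclusions hold after inverting $|G'|$.
\end{corollary}

\begin{remark}
If $\A$ and $\xi(\A)$ are both Gorenstein, then $\fd$ is invertible and $\cR=\fd\cdot(\bigcap^r_\A\up U)^{e_\pi}$. After dividing by local generators of $\fd$, claims (i) and (ii) of Theorem \ref{main1} thus recover the corresponding claims of \cite[Th. 5.2]{bms}.
\end{remark}

\begin{remark}
Let $x\in\delta(\A)\langle\cH,\W_T\rangle$ and let $\epsilon:\A\to\ZZ$ be additive. Theorem \ref{main1}(iii) shows that $\sum_g\epsilon(x\lambda(yg))g^{-1}$ annihilates $\Cl^T_{S'}(L)$. Summing over dual bases of $\Pi$ and $\Pi^*$ replaces $\pr_{\lambda,y}$ by the projector $\pr_\Pi$ of \cite[\S5.1]{bms}. In \cite[Th. 5.2(iii)]{bms} the annihilators are written using an anti-involution and the contragredient bimodule $\check\Pi$. Our normalisation is that of \cite[Ex. 5.1, Rem. 5.4]{bms}: if $\A=\Pi=\ZZ[G]$, then it is $x$ itself that annihilates.

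The result of loc.\ cit.\ requires in addition that $x$ be multiplied by an annihilator of
\[ \Tor_1^G(\check\Pi,\Hom_\ZZ(\co^\times_{L,S',T},\ZZ)).\]
This group is non-zero in general. For $\A=\Pi=\ZZ$, for instance, it is dual to $H^2(G,\co^\times_{L,S',T})$.
\end{remark}

\begin{remark}
Related results on Fitting ideals, annihilators and pairings for special elements of $p$-adic representations are due to Burns, Sano and Tsoi \cite{bst} and, in the non-abelian case, to Macias Castillo and Tsoi \cite{mct}. For commutative rings of higher dimension, the passage from determinants to exterior biduals is treated by Bullach and Burns \cite[Prop. A.12]{bb} and by Bullach and Honnor \cite[App. B]{bh}, building on work of Sakamoto. The latter results assume that the ring is Gorenstein at all primes of height at most one, and for an order this is the full Gorenstein condition.
\end{remark}

\subsection{The proof of Theorem \ref{main1}}

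\subsubsection{}
Locally at $\p$, the invariant $\Fit^r_\A(h)$ is generated by the reduced norms of the matrices obtained from $(0\,|\,D_\p)$ on replacing at most $r$ columns by arbitrary integral columns. Such a reduced norm vanishes unless all $r$ zero columns are replaced. The local invariant therefore has completion $F_{\A_\p}(D_\p)$, and the equality in claim (i) follows from Lemma \ref{local}. The last assertion of claim (i) follows from Lemma \ref{Hlemma} and from Lemma \ref{omega}(iii), applied at each $\p$.

\subsubsection{}
To prove claim (ii) we set $e:=e_\pi$, $\xi:=\xi(\A)$ and $F:=\Fit^r_\A(h)$. For a full $\xi$-lattice $J$ in $\zeta(A)e$, its dual in $\zeta(A)e$ under the trace form is
\[ J^\dagger=\{z\in\zeta(A)e:zJ\subseteq\fd\}.\]
In particular $(\fd e)^\dagger=\xi^e$, and so $(\xi^e)^\dagger=\fd e$. We also know that $F$ is a full sublattice of $\xi^e$.

If $v=z\varepsilon_\p$ with $z\in\zeta(A)e$, then by claim (i) the values $(\wedge_i\varphi_i)(v)$ with $\varphi_i\in\cH$ generate $zF_\p$ over $\xi_\p$. Hence $\cR=F^\dagger\W_T$, and
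\[ (\cR/\fd\W_T)_\p=F_\p^\dagger\varepsilon_\p/(\xi^e)_\p^\dagger\varepsilon_\p.\]
We define the $\p$-primary part of the pairing by $(z\varepsilon_\p,x)\mapsto zx$. Its composite with the trace is the pairing
\[ \bigl(F^\dagger/(\xi^e)^\dagger\bigr)_\p\times(\xi^e/F)_\p\to\cF_\p/\Lambda_\p,\]
which is perfect by duality for lattices. Since $\zeta(A)/\fd\cong\Hom_\Lambda(\xi,\cF/\Lambda)$, the trace identifies $\Hom_\xi(-,\zeta(A)/\fd)$ with $\Hom_\Lambda(-,\cF/\Lambda)$. Our pairing is therefore perfect as well.

\subsubsection{}
To prove claim (iii) we define, for $\Sigma\in\{S,S'\}$, a right $\A$-module
\[ E_\Sigma:=\cS_\Sigma^T(L)\otimes_{\ZZ[G]}\Pi^*.\]
There is a natural surjection $f:E_S\to E_{S'}$. Let $x\in\delta(\A)\Fit^r_\A(h)\subseteq\zeta(\A)$. By (\ref{sel1}) and Lemma \ref{trace}, it suffices to show that $x$ annihilates the $\Lambda$-torsion submodule of $E_{S'}$.

For a finitely generated projective $\ZZ[G]$-module $Q$ there are natural isomorphisms
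\[ \Hom_\ZZ(Q,\ZZ)\otimes_{\ZZ[G]}\Pi^*\cong\Hom_G(Q,\Pi^*)\cong(\dn Q)^*.\]
Claims (i) and (iii) of Proposition \ref{input} therefore give
\begin{equation}\label{ES}
E_{S,\p}\cong\Mat_{d,1}(\A_\p)/D_\p\Mat_{d-r,1}(\A_\p).
\end{equation}
The same isomorphisms for $\QQ[G]$-modules, together with (\ref{sel1}), show that $\cF\otimes_\Lambda E_\Sigma$ is isomorphic to the $A$-dual of $\cF\otimes_\Lambda\dn X_{L,\Sigma}$. Now the map
\[ e_\pi(\cF\otimes_\Lambda\dn X_{L,S'})\to e_\pi(\cF\otimes_\Lambda\dn X_{L,S})\cong e_\pi(\cF\otimes_\Lambda Y_\pi)\]
is injective, and by the choice of $S'$ it is surjective. Comparing dimensions, we see that $f$ induces an isomorphism $e_\pi(\cF\otimes_\Lambda E_S)\cong e_\pi(\cF\otimes_\Lambda E_{S'})$.

Take a torsion element of $E_{S',\p}$, lift it to $E_{S,\p}$, and represent the lift by a column $v$ using (\ref{ES}). The isomorphism just obtained shows that $e_\pi v\in D_\p\Mat_{d-r,1}(A_\p)$. By Lemma \ref{cramer}, the class of $xv$ in $E_{S,\p}$ is zero. Hence $x$ annihilates the given element, and Theorem \ref{main1} is proved.

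\subsection{The proof of Theorem \ref{main2}}

\subsubsection{}
The order $\cM$, the bimodule $\cM\otimes_\A\Pi$ and the map $\cM\otimes_\A\pi$ again satisfy our hypotheses, with the same set $S'$ and the same matrices $D_\p$. Lemma \ref{local} and Proposition \ref{compare}(i) show that $\cI\subseteq\Fit^r_\cM(\cM\otimes_\A h)$. Since $1\in\delta(\cM)$, claim (i) follows by applying Theorem \ref{main1} to these data.

\subsubsection{}
If $\A_\p$ is Gorenstein, then $\cI_\p=\Fit^r_\A(h)_\p$ by Proposition \ref{compare}(ii). If $\A_\p$ is of matrix type, then $\xi(\A)_\p=\zeta(\A_\p)$, and so Proposition \ref{compare}(iii) gives $\cI_\p^{-1}=\Fit^r_\A(h)_\p^{-1}$. In both cases $1\in\cI_\p^{-1}$. Thus $s\cI\subseteq\xi(\A)$ for some $s\in\Lambda\setminus\p$, and this says that $s\W_T\subseteq\bigcap^r_\A\up U$.

In the Gorenstein case the final inclusion of claim (ii) follows directly from Theorem \ref{main1}(iii). Suppose then that $\A_\p$ is of matrix type. A $\ZZ$-basis $\{b_k\}$ of $\mathfrak{a}$ is a $\QQ$-basis of $\QQ[G]$, so we can write $\pr_{\lambda,y}=\sum_kc_k\otimes b_k$ with $c_k\in A$. As $1\in\delta(\A)_\p$, Theorem \ref{main1}(iii) shows that $c_kF_{\A_\p}(D_\p)\subseteq\A_\p$ for all $k$. Proposition \ref{compare}(iii) now gives $c_k\cI_\p\subseteq\A_\p$ for all $k$. This completes the proof of Theorem \ref{main2}.

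\section{Counterexamples}\label{cex}

\subsection{Statement of the result}

We show that $\cH$ cannot in general be replaced by $(\up U)^*$ in Theorem \ref{main1}. The three parts of the next result correspond to the three claims of \cite[Th. 5.2]{bms}.

\begin{theorem}\label{counter}
Let $p$ be an odd prime.
\begin{itemize}
\item[(i)] There are a Galois extension $L/\QQ$ of degree $8p^3$, a central idempotent $e$ of $\QQ[G]$ and data $S,T,\pi$ for $\A=\Pi=\ZZ[G]e$ such that
\[ \W_T\not\subseteq{\bigcap}^r_\A\up U.\]
\item[(ii)] Let $\Gamma$ be any finite abelian group and $e$ an idempotent of $\QQ[\Gamma]$, and set $\A:=\ZZ[\Gamma]e$. Then $\cI_p=\Fit^r_\A(h)_p$ for all data as in \S\ref{data} if and only if $\A_p$ is Gorenstein. If it is not Gorenstein, then there are data with $e_\pi=1$ for which no $\A$-bilinear pairing
\[ \bigl(({\textstyle\bigcap}^r_\A\up U)/\W_T\bigr)\times\bigl(\A/\Fit^r_\A(h)\bigr)\to A/\A\]
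is perfect.
\item[(iii)] Let $L$, $e$, $S$ and $T$ be as in (i), and let $\Lambda$ be the ring of integers of $\QQ(\sqrt p)$. There are a $\Lambda$-order $\A'\supseteq\Lambda[G]e$ in $\QQ(\sqrt p)[G]e$, stable under the anti-involution $\iota$ that inverts elements of $G$, and a map $\pi$ for $\Pi=\A'$, such that
\[ \delta(\A')\cdot\Ann_{\A'}\bigl(\Tor_1^G(\check\Pi,\Hom_\ZZ(U,\ZZ))\bigr)\cdot\cI\not\subseteq\A'.\]
\end{itemize}
\end{theorem}

\begin{remark}
In claim (iii) the ideal $\delta(\A')$ is as in \S\ref{xidelta}, and $\check\Pi$ is $\Pi^*$ with both actions reversed by $\iota$, so that $\check\Pi\cong\A'$. The element that \cite[Th. 5.2(iii)]{bms} attaches to a product $x=a\cdot(\wedge_i\varphi_i)(\varepsilon)$ and an additive map $\epsilon:\A'\to\ZZ$ has coefficient $\epsilon(\iota(x))$ at $1\in G$. Claim (iii) therefore shows that, for $S'=S$, these elements need not even belong to $\ZZ[G]$.
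\end{remark}

\begin{remark}
We do not classify the non-commutative orders for which $\W_T$ always lies in the reduced Rubin lattice. In particular, for the order $\ZZ[G]/(\sum_{g}g)$ of \cite[Rem. 4.8]{bms} we prove this inclusion only away from $|G'|$, although Theorems \ref{main1} and \ref{main2}(i) apply to it without restriction.
\end{remark}

\subsection{Reduction steps}

We first reduce the theorem to computations with matrices of size $2\times1$. There are restrictions on the modules that occur as minus class groups (see Greither and Kataoka \cite{gk}), but none remain if $S$ and $T$ may vary. The proof is close in spirit to the classical solution of split embedding problems with abelian kernel.

\begin{lemma}\label{realise}
Let $L/K$ be a finite Galois extension of number fields with group $G$, let $S_0\supseteq S_K^\infty$ be a finite set of places, and let $Z$ be a finite $G$-module. There are a finite set $S\supsetneq S_0$, with all places in $S\setminus S_0$ completely split in $L$, and a set $T$ as in \S\ref{data}, such that $\Cl_S^T(L)\cong Z$.
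\end{lemma}

\begin{proof}
Set $n:=|Z|$ and
\[ b:=|\Hom_G(\co^\times_{L,S_0},Z)|\cdot|\Ext^1_{\ZZ[G]}(\Cl_{S_0}(L),Z)|.\]
Choose disjoint sets $T_1,\dots,T_b$, each of $n$ places outside $S_0$ that split completely in $L(\mu_n)$ and divide neither $n$ nor the number of roots of unity in $L$. Let $T$ be their union. Let $C_i$ be the direct sum of the multiplicative groups of the residue fields of $L$ above $T_i$, and set $C:=\bigoplus_iC_i$. Each $C_i$ surjects onto $(\ZZ/n)[G]^n$, and hence onto $Z$. This gives surjections $f_i\in\Hom_G(C,Z)$ such that $f_i$ vanishes on $C_k$ for $k\ne i$.

The exact sequence
\[ \co^\times_{L,S_0}\to C\to\Cl^T_{S_0}(L)\to\Cl_{S_0}(L)\to0\]
shows that the image of $\Hom_G(\Cl^T_{S_0}(L),Z)$ in $\Hom_G(C,Z)$ has index at most $b$. Two of the $b+1$ sums $f_1+\dots+f_k$ with $0\le k\le b$ therefore differ by an element of this image. Their difference is surjective, so we obtain a surjection $\Cl^T_{S_0}(L)\to Z$ of $G$-modules.

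By Chebotarev's theorem, each class in its kernel contains a prime of $L$ that lies above a completely split place outside $S_0\cup T$. We obtain $S$ by adding to $S_0$ one such place for each class in the kernel.
\end{proof}

\begin{definition}
Let $\Gamma$ be a finite group. A Galois extension $L/K$ of number fields is `adapted to $\Gamma$' if its group is $\Gamma\times\langle j\rangle$ with $j$ of order two, some place ramifies, and $j$ lies in the decomposition group of every ramified place, finite or infinite.
\end{definition}

For such an extension we regard each $\Gamma$-module as a $G$-module on which $j$ acts as $-1$. For a $G$-module $M$ we write $M^-$ for the $(-1)$-eigenspace of $j$ on $\ZZ_p\otimes M$. As $p$ is odd, this is an exact functor.

\begin{proposition}\label{reduce}
Let $L/K$ be adapted to $\Gamma$, and let $\A=\Pi=\ZZ[\Gamma]e$ for a central idempotent $e$ of $\QQ[\Gamma]$. Let $D_0\in\Mat_{2,1}(\A_p)$ have finite cokernel $Z$. Then there are data $S,T,\pi$, with $r\geq1$ and $e_\pi=1$, that have the following properties.
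\begin{itemize}
\item[(i)] $\Cl^T_S(L)\cong Z$ and $(\cS^T_S(L)^{\rm tr})^-\cong Z\oplus\ZZ_p[\Gamma]^r$.
\item[(ii)] $\Nrd(B_0\,|\,D_0)\in\cI_p$ for every column $B_0$ that is admissible for $D_0$.
\end{itemize}
Claim (ii) remains true, at each $\p$ above $p$, after extending $\Pi$ and $\pi$ to a $\Lambda$-order $\A'\supseteq\Lambda\otimes\A$ in $\cF\otimes A$, with admissibility taken over $\A'_\p$.
\end{proposition}

\begin{proof}
Let $S_1$ be the set of ramified places, and apply Lemma \ref{realise} with $S_0=S_1\cup S_K^\infty$. All places of $S\setminus S_1$ split completely, and their number $r$ is positive. As $S_1\neq\emptyset$, the projection $X_{L,S}\to Y_{L,S\setminus S_1}\cong\ZZ[G]^r$ is surjective, and we let $\pi$ be the map that it induces. The kernel of this projection is $X_{L,S_1}$, on which $j$ acts trivially. Hence $X_{L,S}^-\cong\ZZ_p[\Gamma]^r$, and (i) follows from (\ref{sel2}). It also follows that $e_\pi=1$ and that $\cok(D_p)\cong\A_p\otimes_{\ZZ_p[\Gamma]}Z=Z$.

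Over $\A_p$, two surjections from a finitely generated free module onto the same module differ by an automorphism of the free module. This is a consequence of the uniqueness of projective covers and the Krull-Schmidt theorem. Applying it twice shows that matrices of the same size with isomorphic cokernels are equivalent. Thus $D_p$ is equivalent to the first of the matrices
\[ D=\begin{pmatrix}D_0&0\\0&I_{d-r-1}\\0&0\end{pmatrix},\qquad B=\begin{pmatrix}B_0&0\\0&0\\0&I_{r-1}\end{pmatrix}.\]
If $B_0$ is admissible for $D_0$, then $B$ is admissible for $D$. Moreover, $\Nrd(B\,|\,D)$ and $\Nrd(B_0\,|\,D_0)$ differ by the reduced norm of a permutation matrix. Claim (ii) now follows from Lemma \ref{local}. The equivalence persists over $\A'_\p$, where the same argument applies.
\end{proof}

\subsection{The proof of Theorem \ref{counter}}

\subsubsection{}\label{order}
We first describe the order used in claim (i). Let $\Delta=\langle\sigma,\tau\rangle$ be the dihedral group of order $2p$, with $\sigma$ of order $p$ and $\tau$ of order two. Write ${\rm sgn}$ for its quadratic character and set
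\[ \Gamma:=\{(g_1,g_2,g_3)\in\Delta^3:{\rm sgn}(g_1)={\rm sgn}(g_2)\}.\]
This group has order $4p^3$. Let $\eta$ be a primitive $p$-th root of unity. The discrete valuation ring $O:=\ZZ_p[\eta+\eta^{-1}]$ has uniformiser $t:=(\eta-\eta^{-1})^2$ and residue field $\FF_p$. Consider the representation of $\Delta$ over $\QQ(\eta+\eta^{-1})$ given by
\[ \tau\mapsto\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\sigma\mapsto\tfrac12(\eta+\eta^{-1}+\varpi),\qquad\text{where }\varpi:=\begin{pmatrix}0&t\\1&0\end{pmatrix}.\]
The image of $\ZZ_p[\Delta]$ contains $O$, $\varpi$ and the matrix units $E_{11}$ and $E_{22}$, and so equals
\[ \Omega:=\begin{pmatrix}O&tO\\O&O\end{pmatrix}.\]
We write $\alpha(m)$ and $\beta(m)$ for the upper left and lower right entries of $m\in\Omega$. They induce an isomorphism $\Omega/\varpi\Omega\cong\FF_p\times\FF_p$, and on $\Delta$ they reduce to ${\rm sgn}$ and to the trivial character respectively.

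Let $\A$ be the image of $\ZZ[\Gamma]$ in $\Mat_2(\QQ(\eta+\eta^{-1}))^3$. It has the form $\ZZ[\Gamma]e$, and we claim that
\begin{equation}\label{Ap}
\A_p=\{(m_1,m_2,m_3)\in\Omega^3:\alpha(m_1)\equiv\alpha(m_2),\ \beta(m_1)\equiv\beta(m_2)\equiv\beta(m_3)\},
\end{equation}
with all congruences modulo $t$. Indeed, $\A_p$ surjects onto each factor $\Omega$ and contains $(\varpi,0,0)=(\sigma,1,1)-(\sigma^{-1},1,1)$ and its two analogues. It therefore contains $(\varpi\Omega)^3$. The claim now follows from the linear independence over $\FF_p$ of the characters ${\rm sgn}(g_1)$, ${\rm sgn}(g_3)$ and $1$ of $\Gamma$.

Let $H=(H_1,H_2,H_3)$ be a square matrix over $\A_p$. After a simultaneous permutation of rows and columns, each $H_i$ is block triangular modulo $t$, with diagonal blocks $\alpha(H_i)$ and $\beta(H_i)$. Hence $\det(H_1)\equiv\det(H_2)$ modulo $t$, and so
\begin{equation}\label{xicong}
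\xi(\A)_p\subseteq\{(z_1,z_2,z_3)\in O^3:z_1\equiv z_2\bmod t\}.
\end{equation}

\subsubsection{}
Next we construct an extension of $\QQ$ that is adapted to $\Gamma$. Set $k:=\QQ(\sqrt5,\sqrt{29})$. Only $5$ and $29$ ramify in $k$, and each is a square modulo the other, so all decomposition groups of $k/\QQ$ have order at most two.

Apply Lemma \ref{realise} to $k/\QQ$ and the module $\FF_p(\chi_5)^2\oplus\FF_p(\chi_{29})$, where $\chi_\ell$ is the character of $\QQ(\sqrt\ell)$. The resulting ray class field $L_0$ is totally real and Galois over $\QQ$. By the Schur-Zassenhaus theorem, $\Gal(L_0/\QQ)\cong\Gamma$.

No completion of $L_0$ has degree divisible by four, so each contains at most one quadratic extension of the relevant field $\QQ_\ell$. By weak approximation there is thus a negative rational number $q$ that is not a square in the completion of $L_0$ at any ramified place. Set $L:=L_0(\sqrt q)$ and let $j$ generate $\Gal(L/L_0)$. Then $j$ lies in the decomposition group of each prime that ramifies in $L_0$. At every other ramified place, including the infinite place, the inertia group is $\langle j\rangle$. So $L/\QQ$ is adapted to $\Gamma$ and has degree $8p^3$. We identify $\A$ with the quotient of $\ZZ[G]$ cut out by $e(1-j)/2$, and denote this idempotent again by $e$.

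\subsubsection{}\label{column}
We can now prove claim (i). Set
\[ x_1:=(1,1,E_{22}),\qquad x_2:=(0,0,E_{21}),\qquad b:=(1,E_{11},0),\]
and
\[ D_0:=\begin{pmatrix}x_1\\x_2\end{pmatrix},\qquad B_0:=\begin{pmatrix}0\\b\end{pmatrix}.\]
The elements $x_1$ and $x_2$ belong to $\A_p$. They generate the left ideal defined by the condition $\alpha(m_3)\equiv0$ modulo $t$. Hence $Z:=\cok(D_0)$ is $\FF_p$, with $\Gamma$ acting through ${\rm sgn}(g_3)$.

We check that $B_0$ is admissible. Let $u,v\in\A_p$ satisfy $ux_1+vx_2=0$. The third component of this equation is $u_3E_{22}+v_3E_{21}=0$, which forces the second column of $v_3$ to vanish. So $\beta(v_3)=0$, and hence $\beta(v_1)\equiv0$ modulo $t$. The element
\[ (u,v)B_0=vb=(v_1,v_2E_{11},0)\]
therefore satisfies the congruences in (\ref{Ap}), as required.

For the data given by Proposition \ref{reduce}, it follows that $\cI_p$ contains
\[ \Nrd(B_0\,|\,D_0)=\Nrd(x_1)\Nrd(b)=(1,0,0).\]
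By (\ref{xicong}) this element is not in $\xi(\A)_p$. Thus $\cI\not\subseteq\xi(\A)$, which proves claim (i).

\subsubsection{}
In this paragraph only, $\Gamma$ and $\A$ are as in claim (ii). If $\A_p$ is Gorenstein, then the equality holds by Proposition \ref{compare}(ii). We therefore assume that $\A_p=R\times R'$ with $R$ local and not Gorenstein.

Let $\fm$ be the maximal ideal of $R$, let $\omega_R$ be the dual of $R$ under the trace form, and set $\fm^{-1}:=\{c\in\QQ_pR:c\fm\subseteq R\}$. Then $\fm^{-1}$ is the dual of $\fm\omega_R$, so $\fm^{-1}/R$ has the same order as $\omega_R/\fm\omega_R$. Since $\omega_R$ is not cyclic, there are $c_1,c_2\in\fm^{-1}$ whose classes in $\fm^{-1}/R$ are linearly independent over $R/\fm$. Set
\[ D_0:=\begin{pmatrix}(p,1)\\(pc_1,0)\end{pmatrix},\qquad B_0:=\begin{pmatrix}0\\(c_2,0)\end{pmatrix}.\]
If $u,v\in R$ satisfy $u+vc_1=0$, then $v\in\fm$ because $c_1\notin R$, and so $vc_2\in R$. Thus $B_0$ is admissible for $D_0$.

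By Fr\"ohlich's theorem \cite{frohlich} there is a Galois extension $L_0/K$ of number fields with group $\Gamma$ that is unramified at all finite places. After adjoining $\sqrt{-\ell}$ to both fields, for a prime $\ell$ unramified in $L_0$, we may assume that $K$ is totally imaginary. If $\ell'$ is a prime unramified in the enlarged field $L_0$, then $L_0(\sqrt{\ell'})/K$ is adapted to $\Gamma$.

We apply Proposition \ref{reduce} to this extension. As $\A$ is commutative, $\Fit^r_\A(h)_p$ is the initial Fitting ideal $p(R+Rc_1)\times R'$ of $\cok(D_0)$. It does not contain the element $\det(B_0\,|\,D_0)=(-pc_2,0)$ of $\cI_p$. So $\cI_p\neq\Fit^r_\A(h)_p$.

By Corollary \ref{comm}, $\cI_p$ is an ideal of $\A_p$. It annihilates $(\bigcap^r_\A\up U)_p/\W_{T,p}$, which is equal to $\cI_p^{-1}\varepsilon_p/\A_p\varepsilon_p$, but it does not annihilate $\A_p/\Fit^r_\A(h)_p$. There can therefore be no perfect pairing between these modules. This proves claim (ii).

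\subsubsection{}
For claim (iii) we return to the data of \S\ref{order}--\S\ref{column}. Set $s:=\sqrt p$, $\p:=s\Lambda$, $O':=\Lambda\otimes_\ZZ O$ and $\Omega':=\Lambda\otimes_\ZZ\Omega$. Then $O'/tO'=\FF_p[s]/(s^2)$. Let $\A'$ be the order that agrees with $\Lambda\otimes\A$ away from $\p$, and whose completion at $\p$ comprises the triples in $(\Omega')^3$ with
\[ \alpha(m_1)\equiv\alpha(m_2)\bmod t,\qquad\beta(m_1)\equiv\beta(m_2)\equiv\beta(m_3)\bmod(s,t).\]
The anti-involution $\iota$ fixes $O'$, $E_{11}$ and $E_{22}$ and sends $\varpi$ to $-\varpi$. It therefore preserves diagonal entries, and so preserves $\A'$.

The argument of \S\ref{column}, with the congruences for $\beta$ read modulo $(s,t)$, shows that $B_0$ is admissible for $D_0$ over $\A'_\p$. Hence $(1,0,0)\in\cI_\p$. Let $f$ be the idempotent $(E_{11},E_{11},0)$ of $\A'_\p$. The product
\[ s\cdot f\cdot(1,0,0)=(sE_{11},0,0)\]
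does not belong to $\A'_\p$, since $s\notin tO'$. It thus suffices to show that $s\in\delta(\A'_\p)$ and that $f$ annihilates the completion at $\p$ of the $\Tor$ group.

Let $H$ be a square matrix over $\A'_\p$. The block triangular form of $H_i$ modulo $t$ shows that $H_i^*$ is a matrix over $\Omega'$ with
\[ \alpha(H_i^*)\equiv\det(\beta(H_i))\cdot\alpha(H_i)^*\bmod t.\]
Hence $\alpha(H_1^*)\equiv\alpha(H_2^*)$ modulo $(s,t)$. Since $s\cdot(s,t)\subseteq tO'$, the matrix $sH^*$ satisfies all of the congruences that define $\A'_\p$. So $s\in\delta(\A'_\p)$.

Finally, set $N:=f\A'_\p$. We must show that the middle term vanishes in the exact sequence
\[ \Tor_1^G(N,\cS^T_S(L))\to\Tor_1^G(N,\Hom_\ZZ(U,\ZZ))\to N\otimes_{\ZZ[G]}Z^\vee\]
induced by (\ref{sel1}), where duals now carry the contragredient left action. The last term vanishes because $(1,1,\tau)$ acts trivially on $N$ and as $-1$ on $Z^\vee$.

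By Proposition \ref{reduce}(i), the image of $\phi^-$ has finite index in a direct summand of $(Q^1)^-$. On taking duals and using Proposition \ref{input}(i), we see that $\cS^T_S(L)^-$ is the cokernel of an injective map of projective $\ZZ_p[G]$-modules. As $j$ acts as $-1$ on $N$, the first term therefore embeds in a torsion-free module. It is finite, and so it vanishes. This completes the proof of Theorem \ref{counter}.

\end{document}
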